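# A Classification of Branching Interval Partition Diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all diffusions of ordered blocks that have the branching property, die out, and whose blocks move as a regular one-dimensional diffusion. No moment or Feller condition is assumed. Each such process is the skewer of a marked spectrally positive Lévy process. Besides the block diffusion, its parameters are two measures governing births to the left and to the right of a block, a drift, and a Gaussian coefficient. These satisfy an explicit integral test and are unique up to a common factor. Conversely, all such parameters give continuous strong Markov processes. The processes of Forman, Pal, Rizzolo and Winkel and of Buckland correspond to constant one-sided birth rates with no drift and no Gaussian part. We also list all self-similar examples.

***Keywords:*** interval partition; branching property; excursion theory; Lévy process; diffusion

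***MSC2020 subject classification:*** Primary 60J25, 60J60, 60J80; Secondary 60G51, 60G55

## 1 Introduction

In a Crump–Mode–Jagers (CMJ) process, individuals lead independent lives and reproduce during them. Forman, Pal, Rizzolo and Winkel [8] turned certain CMJ processes with infinite birth rate into diffusions on interval partitions. They mark the jumps of a stable spectrally positive Lévy process (SPLP), the *scaffolding*, with squared Bessel excursions, the *spindles*. The state at a level is the ordered list of widths of the spindles that cross it. Buckland [5] extended this to other spindle diffusions. He proved continuity and Markov properties under comparisons with squared Bessel processes, and noted that his conditions are unlikely to describe the whole class.

Both papers start from a construction and deduce a branching property. We start from the branching property and ask which processes have it. For real-valued processes, the answer is Lamperti's correspondence between continuous-state branching processes and SPLPs [17]. We prove the analogue for interval partitions.

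We first use a weak topology that does not depend on how lengths are measured.

**Definition 1.1 (Configurations).** Let $E=(0,\infty)$ or $E=(0,1]$. A *configuration* is a totally ordered countable family $\beta=(x_i)$ of *blocks* with sizes in $E$, of which only finitely many exceed any $\varepsilon>0$. Order-isomorphic configurations are identified. Two configurations are within distance $\delta$ if some order-preserving partial matching pairs sizes that differ by at most $\delta$ and leaves only sizes at most $\delta$ unmatched. We write $\langle\beta,\varphi\rangle=\sum_i\varphi(x_i)$.

Along a continuous path, each block can be followed until its size reaches $0$. The resulting trajectories are continuous and keep their order. In bounded time, only finitely many exceed a given size.

Let $Y$ be a regular diffusion that is absorbed at $0$ at an a.s. finite time $\zeta$. Applying its scale function to all sizes, we may assume that $Y$ is in natural scale, on $(0,\infty)$ or on $(0,1]$ with reflection at $1$.

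**Definition 1.2 (Branching diffusions).** A *branching diffusion* with block diffusion $Y$ is a Borel family $(\mathbb P_x,x\in E)$ of laws on continuous configuration-valued paths $(\beta_t,t\ge0)$ with the following properties.

- **(D1)** Under $\mathbb P_x$, $\beta_0$ is a single block of size $x$. This block, the *root*, moves as $Y$.
- **(D2)** Let $T$ be a stopping time of the right-continuous natural filtration. Given $\mathcal F_T$, on $\{T<\infty\}$, the process $\beta_{T+\cdot}$ is distributed as the concatenation of independent processes with laws $\mathbb P_{x_i}$, one for each block $x_i$ of $\beta_T$.
- **(D3)** $\beta_t\to\emptyset$ a.s. as $t\to\infty$.

A process with law $\mathbb P_x$ is a *clade*. The family is *trivial* if the root is the only block that ever appears.

Property (D2) already forces the root to be a diffusion, so (D1) adds only that it is regular and dies. Property (D3) excludes supercritical growth. The clades in [5, 8] satisfy it.

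### 1.1 Construction of the scaffolding and the skewer process

Let $M$ be the speed measure of $Y$ and $L^y$ its local times, normalised by $\mathbb E_xL^y_\zeta=x\wedge y$. Let $\nu$ be the Pitman–Yor excursion measure [18], with $\nu(\sup f\ge y)=1/y$.

**Assumption A.** The quadruple $(\kappa_L,\kappa_R,b,\sigma)$ consists of two measures on $E$ and two numbers $b,\sigma\ge0$. The measure $\kappa=\kappa_L+\kappa_R$ is non-zero, and with $\bar\kappa(x)=\kappa(E\cap[x,\infty))$:

- **A1.** $\bar\kappa(x)<\infty$ for $x>0$, and $\int_0^1\bar\kappa(x)M([x,1])\,dx<\infty$.
- **A2.** $\int_0^1\bar\kappa(x)^2dx<\infty$.
- **A3.** $\sigma=0$ if $\kappa(E)<\infty$.

For a spindle $f$, put $A^L_t(f)=\int L^y_t(f)\kappa_L(dy)$. Define $A^R$ likewise, and let $A=A^L+A^R$. These functionals measure reproduction to the left and to the right up to age $t$.

Take three independent objects: a copy $f_0$ of $Y$ started from $x$, a Brownian motion $\mathbf W$, and a Poisson random measure $\mathbf N=\sum\delta_{(s,f_s)}$ of intensity $\mathrm{Leb}\otimes\nu$, with compensated version $\tilde{\mathbf N}$. The scaffolding is
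$$X_s=A_\zeta(f_0)-bs+\sqrt2\,\sigma\mathbf W_s+\int_0^s\!\!\int A_\zeta(f)\,\tilde{\mathbf N}(du,df),\qquad X_{0-}=0. \tag{1.1}$$
It is well defined by Lemma 2.1, and it hits $0$ at a finite time $\Theta$.

To the point at height $z$ in the jump of a spindle $f$ we attach the age
$$a_f(z)=\sup\{t\ge0:\ A^R_t(f)<z<A_\zeta(f)-A^L_t(f)\},\qquad\sup\emptyset=0.$$
The image of Lebesgue measure on $(0,A_\zeta(f))$ under $a_f$ is $dA_t(f)$.

For $u<s$, with $u=0$ or $u$ an atom of $\mathbf N$, let $z(u,s)=\inf_{[u,s)}X-X_{u-}$. We call $u$ an *ancestor* of $s$ if $z(u,s)>0$. The *birth time* and the *position* of a spindle are
$$B_s=\sum_{u<s}a_{f_u}(z(u,s)),\qquad \pi_s=\inf\{u\ge s:X_u\le X_{s-}+A^R_\zeta(f_s)\}.$$

The running infimum of an SPLP a.s. takes a given value at only one time. Hence a.s. $z(u,s)\ne A^R_\zeta(f_u)$ for all atoms $u<s$. The positions are therefore distinct, and
$$\pi_s<\pi_u\iff z(u,s)>A^R_\zeta(f_u). \tag{1.2}$$

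**Definition 1.3 (Skewer process).** The configuration $\beta_t$ consists of the positive numbers $f_s(t-B_s)$, for $s=0$ and the atoms $s<\Theta$, ordered by $\pi_s$.

### 1.2 Main results

Write $r(x)=\mathbb E_xA_\zeta=\int_0^x\bar\kappa(y)\,dy$.

**Theorem 1.4 (Existence).** *Under Assumption A, the skewer processes form a branching diffusion. Moreover, a.s. for all $K$,*
$$\lim_{\eta\downarrow0}\ \sup_{t\le K}\ \langle\beta_t,r\mathbf 1_{(0,\eta)}\rangle=0. \tag{1.3}$$

**Theorem 1.5 (Classification).** *Every non-trivial branching diffusion is the skewer process of a quadruple that satisfies Assumption A. For a given $Y$, two quadruples give the same process if and only if one is a positive multiple of the other.*

Now let $g$ be continuous and strictly increasing with $g(0)=0$, and represent a block of size $x$ by an interval of length $g(x)$. The metric $d'_H$ on interval partitions is an infimum over finite order-preserving matchings. The quantity minimised is the sum of the differences of matched lengths, plus the larger of the two unmatched total lengths.

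**Corollary 1.6 (Interval partition diffusions).** *Every non-trivial $d'_H$-continuous process satisfying (D1)–(D3) is such a representation of a skewer process. Conversely, under Assumption A, the representation is a $d'_H$-continuous strong Markov process whenever $g=O(r)$ at $0$.*

We do not claim that the condition $g=O(r)$ is necessary.

Call a branching diffusion on $E=(0,\infty)$ *self-similar with index $\rho$* if $(a\beta_{a^{-\rho}t})$ under $\mathbb P_x$ has law $\mathbb P_{ax}$ for all $a,x>0$.

**Corollary 1.7 (Self-similar case).** *The non-trivial self-similar branching diffusions are exactly those with $M(dx)=Cx^{\rho-2}dx$, $\rho>0$, and, up to a common factor,*
$$\bar\kappa_L(x)=qx^{-\gamma},\quad\bar\kappa_R(x)=(1-q)x^{-\gamma},\quad b=\sigma=0,$$
*where $0\le q\le1$ and $0<\gamma<\min(\tfrac12,\rho)$.*

### 1.3 Examples

**Example 1.8 (Constant birth rate).** For the quadruple $(0,M,0,0)$ we have $A_t=t\wedge\zeta$, $B_s=X_{s-}$ and $\pi_s=s$. This is the construction of [5, 8]. Assumption A says that $\bar M$ is finite and square integrable at $0$. Theorem 1.4 then gives the strong Markov property without any comparison with squared Bessel processes.

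**Example 1.9 (A Gaussian coefficient).** Let the lengths be squared Bessel processes of dimension $-2\alpha$, with $0<\alpha<1$, and take $(0,M,0,\sigma)$. The length of a block is then a multiple of $r$, and $\sigma=0$ is the process of [8]. Each $\sigma>0$ gives a different $d'_H$-continuous diffusion. All of them have the same block diffusion and, by Lemma 2.2, the same first moments $\mathbb E_x\langle\beta_t,\varphi\rangle$.

**Example 1.10 (Other squared Bessel dimensions).** In Corollary 1.7, $Y$ is a power of a squared Bessel process of dimension $2-2/\rho$, and $X$ is stable of index $1/(1-\gamma)$. The processes of [8] form the curve $\gamma=1-\rho$, $q=0$, which requires a dimension in $(-2,0)$. With size-dependent birth rates, every dimension below $2$ occurs.

### 1.4 Related work

The coding of homogeneous CMJ processes by SPLPs is due to Lambert [15] and to Lambert and Uribe Bravo [16]. Our notion of ancestor is that of Duquesne and Le Gall [6]. The formula for $B_s$ is a continuum version of the chronological height of Schertzer and Simatos [20].

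When $\kappa$ is finite and the order is ignored, the skewer process is a tree of excursions like Hutzenthaler's virgin island model [10]. For $\kappa=M$, condition A2 is the square integrability condition on strings studied by Kasahara and Watanabe [13]; see also Yano [23]. Shi and Winkel [21] treat two-sided versions of the processes of [8], and Aïdékon, Shi and Wang [1] find those processes in Brownian local time.

The closest classification known to us is that of branching measure-valued processes by Dynkin, Kuznetsov and Skorokhod [7], which assumes moment conditions and involves no order. Here a block may have infinitely many descendants at once, and all births come through the boundary point $0$.

Several tools are borrowed. Lemma 3.2 is a relative of Xu's Volterra equation for stable local times [22]. Proposition 3.4 combines the positive definiteness behind Kingman's theory of regenerative phenomena [14] with the dilation idea of Hausenblas and Seidler [9]. Lemma 4.2 follows the resolvent approach to excursions of Rogers [19].

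### 1.5 Structure of this paper

Section 2 collects facts about $Y$ and $X$. Section 3 proves Theorem 1.4. The difficulty there is (1.3), which says that reproductive value never concentrates in infinitesimal blocks, even at exceptional times. Section 4 proves Theorem 1.5. We find a Galton–Watson tree inside an arbitrary branching diffusion and show that its depth-first walk converges to a scaffolding.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2 Preliminaries

### 2.1 Green's functions and the Pitman–Yor excursion measure

The following facts are classical [4, 11, 18]. Let $H_y$ be the hitting time of $y$, and let $e_\lambda(x)=\mathbb E_xe^{-\lambda\zeta}$. Let $s_\lambda$ be the increasing $\lambda$-harmonic function with $s_\lambda(x)\sim x$ at $0$. Then $\mathbb E_xe^{-\lambda H_y}=s_\lambda(x)/s_\lambda(y)$ for $x\le y$, and
$$r_\lambda(x):=\mathbb E_x\int_0^\zeta e^{-\lambda t}dA_t=\int s_\lambda(x\wedge y)\,e_\lambda(x\vee y)\,\kappa(dy).$$
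The choice $\kappa=\varphi M$ gives the resolvent $R^0_\lambda\varphi$ of $Y$.

For $\lambda>0$, every finite $\lambda$-excessive function is continuous on $E$. It is uniquely of the form $r_\lambda+c_0e_\lambda+c_1s_\lambda$ for some measure $\kappa$ and some $c_0,c_1\ge0$, with $c_1=0$ if $E=(0,1]$. The law of $\zeta$ under $\mathbb P_y$ has a density.

Under $\nu$, the path after $H_\varepsilon$ is a copy of $Y$ started from $\varepsilon$, and $\nu(e^{-\lambda H_\varepsilon})=1/s_\lambda(\varepsilon)$. Also
$$\Lambda(dt):=\nu(dA_t)=\int\kappa(dy)\,\mathbb P_y(\zeta\in dt),\qquad \nu_\lambda(\varphi):=\nu\int e^{-\lambda t}\varphi(f(t))\,dt=\int\varphi\, e_\lambda\,dM.$$

As $y\downarrow0$ we have $1-e_1(y)=R_1^01(y)\asymp\int_0^yM([x,1])\,dx$. So A1 is equivalent to $\int(1-e_1)\,d\kappa<\infty$, and in that case
$$\Phi(\lambda)=b+\int(1-e_\lambda)\,d\kappa=b+\int(1-e^{-\lambda t})\Lambda(dt)$$
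is the Laplace exponent of a driftless subordinator killed at rate $b$. Let $U$ be its potential measure.

The resolvent equation gives $r(x)-r_\lambda(x)=\lambda\int(x\wedge y)r_\lambda(y)M(dy)$. Hence
$$\frac{r(x)-r_\lambda(x)}{x}\ \uparrow\ \Phi(\lambda)-b\qquad\text{as }x\downarrow0. \tag{2.1}$$

**Lemma 2.1.** *Under A1, $\nu(A_\zeta^2\wedge A_\zeta)<\infty$ if and only if A2 holds. In that case $X$ has unbounded variation if $\kappa(E)=\infty$.*

*Proof.* We have $\nu(A_\zeta)=\kappa(E)$. This gives the last claim and allows us to assume that $\kappa$ is carried by $(0,1]$. Kac's moment formula then gives
$$\nu(A_\zeta^2)=2\iint(y\wedge z)\,\kappa(dy)\kappa(dz)=2\int_0^1\bar\kappa^2 .$$
It also shows that $\mathbb E_yA_\zeta^2$ is bounded in $y$, because $r$ is bounded. The Markov property at the time when $A$ reaches $1$ yields $\nu(A_\zeta^2;A_\zeta>1)\le C\nu(A_\zeta\ge1)$. So $\nu(A_\zeta^2)$ is finite if and only if $\nu(A_\zeta^2\wedge A_\zeta)$ is. ∎

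### 2.2 Ancestral lines of the scaffolding

We can replace the root by any finite measure $\mu$ on $[0,\infty)$. Start $X$ from the total mass $|\mu|$, and attach ages to the levels in $(0,|\mu|)$ so that the image of Lebesgue measure is $\mu$. We call the result a *forest with initial measure $\mu$*.

The excursions of $X$ above its infimum form a Poisson process indexed by these levels, and each excursion is shifted in time by the age of its level. A skewer process is the forest with $\mu=dA(f_0)$, together with its root. Put
$$\ell(dt)=\mathrm{Leb}\{s<\Theta:B_s\in dt\}.$$
The process $B$ is predictable. By the compensation formula, properties of the past that hold for a.e. $s$ therefore hold at all atoms of $\mathbf N$.

**Lemma 2.2.** *Suppose Assumption A holds, and consider a forest with initial measure $\mu$.*

1. *$B_s<\infty$ for a.e. $s<\Theta$, and $\mathbb E\ell=\mu*U$.*
2. *Fix $y>0$ with $\mu(\{y\})=0$. For a.e. $s<\Theta$ with $B_s\ge y$, some ancestor $u$ satisfies $B_u\le y<B_u+a_{f_u}(z(u,s))$.*
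3. *$\ell$ is a.s. atomless if $\mu$ is atomless or $\kappa(E)=\infty$.*

*Proof.* Let $\kappa(E)=\infty$ and $\Pi=\nu(A_\zeta\in\cdot)$. We use [6, Lemma 1.1.2 and Proposition 1.1.4], which give the following. Choose an excursion above the infimum under the Itô measure, and choose $s$ in it under Lebesgue measure. Then the pairs $(X_u-X_{u-},z(u,s))$ of the ancestors of $s$ form a Poisson point process of intensity $\mathbf 1_{0<z<x}\Pi(dx)dz$, run for a time $a$ with "law" $e^{-ba}da$.

Given $X$, the marks are independent. So under $\mathbb P\otimes\mathrm{Leb}$ on $\{s<\Theta\}$, the terms of $B_s$ are an age with "law" $\mu$, followed by the jumps of the $\Phi$-subordinator up to a Lebesgue-distributed time.

If $\kappa(E)<\infty$, then $X$ has drift $-d$, where $d=b+\kappa(E)$. By compensation and induction, the ages of $n$ non-root ancestors have intensity $d^{-n-1}\Lambda^{\otimes n}$. This is the same description.

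Part 1 follows. Part 2 follows because $U$ has no atoms in $(0,\infty)$ and a driftless subordinator passes a given level by a jump [2, Theorem III.4].

For part 3, note that the exploration after a fixed time $s$ is a forest whose initial measure $\mu_s$ is determined by the past. Its contribution to $\ell$ has conditional mean $\mu_s*U$. If $\kappa(E)=\infty$, then $U$ is atomless. Otherwise $\mu_s$ is a finite sum of shifted pieces of $\mu$ and of measures $dA(f_u)$, so $\mu_s$ is atomless. In both cases, a.s. $B_{s'}\neq B_s$ for a.e. $s'>s$. Integrating over $s$ proves the claim. ∎

By part 1 and compensation, a forest satisfies
$$\mathbb P(\text{some spindle born by time }K\text{ reaches }\eta)\le|\mu|\,U([0,K])/\eta. \tag{2.2}$$

## 3 Continuity and Markov property under Assumption A

Since $\Theta<\infty$, only finitely many spindles exceed any given size, and each has a finite birth time and lifetime. So the skewer process is continuous and satisfies (D1) and (D3). It remains to prove (D2) and (1.3).

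### 3.1 Branching at a fixed time

**Lemma 3.1.** *Property (D2) holds at each fixed time $y>0$, given $(\beta_t,t\le y)$.*

*Proof.* Call $s$ a *crossing* if $x_s=f_s(y-B_s)>0$, and put $\hat f_s=f_s(y-B_s+\cdot)$. From top to bottom, the jump of $X$ at $s$ consists of three pieces, of lengths
$$A^L_{y-B_s}(f_s),\qquad A_\zeta(\hat f_s),\qquad A^R_{y-B_s}(f_s).$$
Let $J_s$ be the interval during which $X$ descends through the middle piece. The spindle $\hat f_s$ and the noise $(\mathbf N,\mathbf W)$ on $J_s$ define a skewer process $\beta^s$.

The intervals $J_s$ do not overlap, and $\pi_s$ lies in the closure of $J_s$. By Lemma 2.2, their union equals $\{B>y\}$ up to a null set that contains no atoms. Thus $\beta_{y+\cdot}$ is the concatenation of the $\beta^s$ in the order of $\beta_y$.

Consider the finitely many crossings with $x_s>\varepsilon$. Since $B$ is predictable and $\nu$ is Markovian, we may generate $f_s$ at time $s$ only up to age $y-B_s$. We then draw $\hat f_s$, as a copy of $Y$ started from $x_s$, at the start of $J_s$. This is possible because the exploration does not use $\hat f_s$ before $J_s$. After $J_s$ it uses neither $\hat f_s$ nor the noise on $J_s$.

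The endpoints of these intervals are stopping times of the resulting filtration. Apply the strong Markov property of the noise at each of them in turn. It shows that these $\beta^s$ are independent skewer processes, given the exploration with their spindles $\hat f_s$ and intervals $J_s$ deleted. That exploration determines $(\beta_t,t\le y)$. Now let $\varepsilon\downarrow0$. ∎

### 3.2 Regularity of the birth measure

In this subsection $\kappa(E)=\infty$. We consider a forest whose initial measure $\mu$ is atomless or concentrated at $0$. For $0<\tau<1$, let
$$\chi(t)=(1-|t|/\tau)_+,\qquad v=\chi*U.$$
We write $w*A^f$ for the convolution of a function $w$ with the measure $dA_t(f)$.

**Lemma 3.2.** *For each $t$, a.s.*
$$\chi*\ell(t)=v*\mu(t)+\int_0^\Theta\!\!\int(v*A^f)(t-B_s)\,\tilde{\mathbf N}(ds,df)+\sqrt2\,\sigma\int_0^\Theta v(t-B_s)\,d\mathbf W_s .$$

*Proof.* Fix $y>0$. During $J_s$ the scaffolding decreases by $A_\zeta(\hat f_s)$. Sum over the crossings with $x_s>\varepsilon$ and let $\varepsilon\downarrow0$. Dominated convergence for stochastic integrals gives
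$$\int_0^\Theta\mathbf 1_{B_s>y}\,dX_s=-\mu((y,\infty))-\sum_{0<s<\Theta,\ B_s\le y}(A_\zeta-A_{y-B_s})(f_s).$$
The sum has compensator $\bar\Lambda*\ell(y)$, where $\bar\Lambda(t)=\Lambda((t,\infty))\mathbf 1_{t\ge0}$. Subtracting this identity from $\int_0^\Theta dX=-|\mu|$ and using (1.1), we obtain
$$b\,\ell([0,y])+\bar\Lambda*\ell(y)=\mu([0,y])+\int_0^\Theta\!\!\int\mathbf 1_{B_s\le y}A_{y-B_s}(f)\,\tilde{\mathbf N}(ds,df)+\sqrt2\,\sigma\int_0^\Theta\mathbf 1_{B_s\le y}\,d\mathbf W_s.$$

Laplace transforms show that $U*(b\mathbf 1_{[0,\infty)}+\bar\Lambda)=\mathbf 1_{[0,\infty)}$ a.e. Convolve both sides with the locally bounded function $v'=\chi'*U$, and apply the stochastic Fubini theorem. ∎

Let $\|\cdot\|_p$ be the norm of $L^p((-\infty,K])$. We choose $p$ as follows.

- If $U$ has a density in $L^4_{\rm loc}$, take $p=\infty$ and any $K\ge2$.
- Otherwise take $p=4$, and any $K\ge2$ so large that $U$ has no $L^4$ density on $[0,K-1]$.

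Asymptotic notation below refers to $\tau\downarrow0$.

**Lemma 3.3.** *We have $\tau=o(\|v\|_p)$, and $\|v\mathbf 1_{(\gamma,\infty)}\|_p=o(\|v\|_p)$ for each $\gamma>0$. If $\mu'$ is a finite atomless measure on $[0,\infty)$, then $\|v*\mu'\|_p=o(\|v\|_p)$. When $p=4$, also $\|v^2*\mu'\|_2=o(\|v\|_4^2)$.*

*Proof.* For $p=4$, the first claim holds by weak compactness, since $v/\tau\to U$ vaguely. For $p=\infty$, use $v(0)\asymp1/\Phi(1/\tau)$ [2, Proposition III.1] and $\Phi(\lambda)=o(\lambda)$.

Let $\varpi$ be the law of the subordinator at its first passage above $\gamma/2$. It is absolutely continuous, because $\Lambda$ is and the passage occurs by a jump. For $\tau<\gamma/2$, the strong Markov property gives $v=\varpi*v$ on $(\gamma,\infty)$.

Given $\delta>0$, write $\varpi=\varpi_1+\varpi_2$. Here $\varpi_1$ has a smooth density with compact support in $(0,\infty)$, and $\varpi_2$ has total variation at most $\delta$. Since $\|v\|_1=O(\tau)$,
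$$v=\varpi_1*v+\varpi_2*v\ \text{ on }(\gamma,\infty),\qquad \|\varpi_1*v\|_\infty+\|(\varpi_1*v)'\|_\infty=O(\tau). \tag{3.1}$$
Thus $\|v\mathbf 1_{(\gamma,\infty)}\|_p\le\delta\|v\|_p+O(\tau)$, which gives the second claim.

By Hölder's inequality,
$$\|(v\mathbf 1_{[-\gamma,\gamma]})*\mu'\|_p\le|\mu'|^{1/p}\,\sup_t\mu'([t,t+2\gamma])^{1-1/p}\,\|v\|_p.$$
Let $\tau\downarrow0$ and then $\gamma\downarrow0$. The same argument applies to $v^2$ in $L^2$. ∎

**Proposition 3.4.** *$\|\chi*\ell-v*\mu\|_p/\|v\|_p\to0$ in probability.*

*Proof.* Fix $\eta\le1$, a constant $S_0$ and a stopping time $S\le\Theta\wedge S_0$. For a locally bounded function $w$ that vanishes on $(-\infty,-1)$, put
$$I_t(w)=\int_0^S\!\!\int_{A_\zeta(f)\le\eta}(w*A^f)(t-B_s)\,\tilde{\mathbf N}(ds,df)+\sqrt2\,\sigma\int_0^Sw(t-B_s)\,d\mathbf W_s .$$
On $\{S=\Theta\}$, Lemma 3.2 gives $\chi*\ell-v*\mu=I(v)+v*\mu'$. Here $\mu'$ is the reproduction measure of the finitely many spindles with $A_\zeta>\eta$, minus its compensator. It is a finite atomless signed measure, so $v*\mu'$ is negligible by Lemma 3.3.

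It remains to bound $I(v)$. Let $\ell^S$ be the occupation measure of $B$ up to time $S$.

*Step 1: an $L^4$ bound.* Take $S=\Theta\wedge S_0$. Apply the Burkholder–Davis–Gundy inequality for each $t$ and integrate over $t$. Minkowski's inequality and the bound $\|v*A^f\|_4\le A_\zeta(f)\|v\|_4$ give
$$\mathbb E\|I(v)\|_4^4\le C\sigma^4\,\mathbb E\|v^2*\ell^S\|_2^2+C\Big(S_0^2\,\nu(A_\zeta^2;A_\zeta\le\eta)^2+S_0\,\nu(A_\zeta^4;A_\zeta\le\eta)\Big)\|v\|_4^4 .$$

Suppose $p=4$. The first term is $o(\|v\|_4^4)$ by Lemmas 2.2 and 3.3 and bounded convergence. The bracket tends to $0$ with $\eta$. Letting $S_0\to\infty$ finishes this case.

Suppose $p=\infty$. Then $\|v\|_4=O(\tau)$, so the same bound shows that $\|\chi*\ell\|_4/\tau$ is tight, for every $K$. Hence $\ell$ a.s. has a density in $L^4_{\rm loc}$. In the remaining steps, let $S$ be the minimum of $\Theta\wedge S_0$ and the first time at which the bound
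$$\ell^s(J)\le C_0|J|^{3/4}\quad\text{for all intervals }J\subset[0,K+1] \tag{3.2}$$
fails. By Hölder's inequality, $\mathbb P(S=\Theta)$ is close to $1$ when $C_0$ and $S_0$ are large.

*Step 2: exponential kernels.* Define the seminorm
$$\|w\|_*=\sup_F\ \mathbb E\max_{t\in F}|I_t(w)|,$$
where $F$ runs over the finite subsets of $[-1,K]$. We claim that, uniformly in $\xi\in\mathbb R$, for all intervals $J\subset[-1,\infty)$ and all $\gamma\le1$,
$$\|e^{i\xi\cdot}\mathbf 1_J\|_*\le C,\qquad\|e^{i\xi\cdot}\mathbf 1_J\|_*\le C(\gamma^{1/8}+\eta^{1/2})\ \text{ if }|J|\le\gamma. \tag{3.3}$$
The constant $C$ does not depend on $\gamma$ or $\eta$.

Give each spindle an independent uniform mark $z\in(0,A_\zeta(f))$, and replace $dA(f)$ by the point mass $A_\zeta(f)\delta_{a_f(z)}$. The original integral is a conditional expectation of the new one, so it suffices to prove (3.3) after this change.

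We then have $I_t(e^{i\xi\cdot}\mathbf 1_J)=e^{i\xi t}\,\Xi(t-J)$ for an additive random function $\Xi$ of intervals. The real and imaginary parts of $\Xi(J)$ are terminal values of martingales in $s$, and we treat them separately. By (3.2), their predictable brackets are at most $C|J|^{3/4}$.

For disjoint intervals, these martingales have no common jumps and no continuous covariation. Integration by parts and Doob's inequality therefore give, for adjacent intervals $J_1$ and $J_2$,
$$\mathbb E[\Xi(J_1)^2\,\Xi(J_2)^2]\le C|J_1\cup J_2|^{3/2}.$$

By the maximal inequality [3, Theorem 10.1], such a bound has the following consequence. For any finite set of points in a window $J_0=[t_0,t_1]$,
$$\mathbb P\Big(\max_t\ |\Xi([t_0,t])|\wedge|\Xi((t,t_1])|>a\Big)\le Ca^{-4}|J_0|^{3/2}.$$
Also $\mathbb E\,\Xi(J_0)^4\le C|J_0|^{3/2}+C\eta^2\,\mathbb E\,\Xi(J_0)^2$, because the jumps are at most $\eta$.

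Partition $[0,K+1]$ into windows of length at most $\gamma$, about $(K+1)/\gamma$ in number. The second moments $\mathbb E\,\Xi(J_0)^2$ have a bounded sum. So the maximum of $|\Xi([t_0,t])|$ over all windows exceeds $a$ with probability at most $Ca^{-4}(\gamma^{1/2}+\eta^2)$. This proves the second bound in (3.3). The first follows by using a single window.

*Step 3: decomposition of $v$.* The function $V(t)=v(t)+v(-t)$ is continuous and positive definite. Indeed, if we add killing at rate $q>0$, its Fourier transform is $2\hat\chi(\xi)\operatorname{Re}(q+\Phi(i\xi))^{-1}\ge0$, and we can then let $q\downarrow0$. By Bochner's theorem, $V$ is a mixture of the functions $e^{i\xi\cdot}$ with total weight $2v(0)$.

The difference $v-V\mathbf 1_{[0,\infty)}$ vanishes outside $[-\tau,\tau]$. It is monotone on each side of $0$ and bounded by $v(0)$. Hence $v$ is a signed mixture of kernels $e^{i\xi\cdot}\mathbf 1_J$ with total weight at most $4v(0)$. The same is true of every shift of $v$ restricted to an interval.

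Now use (3.3) and Minkowski's inequality on the three pieces of $v$ given by (3.1):
$$\|v\mathbf 1_{[-\gamma,\gamma]}\|_*\le Cv(0)(\gamma^{1/8}+\eta^{1/2}),\qquad\|(\varpi_2*v)\mathbf 1_{(\gamma,\infty)}\|_*\le C\delta v(0),\qquad\|(\varpi_1*v)\mathbf 1_{(\gamma,\infty)}\|_*=O(\tau).$$
The last bound holds because that function is a mixture of indicators of intervals with total weight $O(\tau)$.

The function $\chi*\ell-v*\mu-v*\mu'$ is continuous, so finite sets $F$ control its supremum. Since $\gamma$, $\eta$ and $\delta$ are arbitrary, the proposition follows. ∎

### 3.3 Small blocks at exceptional times

**Proposition 3.5.** *Property (1.3) holds.*

*Proof.* The function $t\mapsto\langle\beta_t,r\mathbf 1_{(0,\eta)}\rangle$ is lower semicontinuous, so its supremum can be taken over rational times. Fix $\delta>0$ and a finite set of rationals in $[0,K-1]$. Let $T$ be the first of them at which the function exceeds $\delta$, with $T=\infty$ if there is none. We show that $\mathbb P(T<\infty)\to0$ as $\eta\downarrow0$, uniformly in the finite set. This suffices, since the supremum in (1.3) is monotone in $\eta$.

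On $\{T<\infty\}$, and for small $\eta$, select finitely many blocks $x_i<\eta$ of $\beta_T$ with $\delta<\sum r(x_i)\le2\delta$. By Lemma 3.1 they start independent skewer processes.

*Case $\kappa(E)<\infty$.* Here $r(x)\le\kappa(E)x$, so $\sum x_i\ge\delta':=\delta/\kappa(E)$. Let $\eta\le\varepsilon\le\delta'/8$. Block $i$ reaches $\varepsilon$ with probability $x_i/\varepsilon$. By Chebyshev's inequality, with conditional probability at least $1/2$, at least $\delta'/2\varepsilon$ spindles alive at $T$ have height at least $\varepsilon$.

On the other hand, only finitely many spindles live longer than a given $\tau>0$. For each interval $J$, $\varepsilon$ times the number of spindles of height at least $\varepsilon$ born in $J$ tends to $\ell(J)$ in probability. Since $\ell$ is atomless,
$$\varepsilon\,\sup_t\#\{\text{spindles of height at least }\varepsilon\text{ alive at }t\}\to0\quad\text{in probability}.$$
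This proves the claim in this case.

*Case $\kappa(E)=\infty$.* Now $r(x)/x\to\infty$ at $0$, so $\sum x_i\to0$ as $\eta\downarrow0$. By the Markov property of $\nu$ and (2.1), for each $\gamma>0$,
$$\mathbb E_x[A_\zeta^2\wedge A_\zeta]\le x\,\nu(A_\zeta^2\wedge A_\zeta),\qquad\mathbb E_x[A_\zeta-A_\gamma]\le\frac{r(x)-r_1(x)}{1-e^{-\gamma}}\le C_\gamma x.$$
By the weak law of large numbers, the selected blocks accumulate reproduction at least $\delta/2$ during $[T,T+\gamma]$, with conditional probability tending to $1$ as $\eta\downarrow0$.

On this event their descendants include a forest of initial mass $\delta/2$, attached at times in $[T,T+\gamma]$. Move all its attachment times to $T$, and measure time from $T$. We obtain a forest with initial measure $(\delta/2)\delta_0$. Let $\ell'$ be its birth measure.

By Lemma 3.3 and Proposition 3.4, for small $\tau$,
$$\|(\chi*\ell')\mathbf 1_{(-\infty,1]}\|_p\ge(\delta/4)\|v\|_p$$
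with probability at least $3/4$. Moving the attachment times changed $\chi*\ell'$ by at most $\gamma|\ell'|/\tau$, uniformly. So, choosing first $\tau$, then $\gamma$, then $\eta$ small, we get
$$\mathbb P\big(\|\chi*\ell\|_p\ge(\delta/8)\|v\|_p\big)\ge\tfrac12\,\mathbb P(T<\infty).$$
The initial measure $dA(f_0)$ of the whole process is atomless. By Lemma 3.3 and Proposition 3.4, the left side therefore tends to $0$ with $\tau$. ∎

### 3.4 Strong Markov property and proof of Theorem 1.4

*Proof of Theorem 1.4.* The map $x\mapsto\mathbb P_x$ is weakly continuous. To see this, let $x'>x$, and run the root from $x'$ until it hits $x$. This takes a time that tends to $0$ in probability as the two points approach each other. The forest produced meanwhile has mean initial mass $r(x')-r(x)$, so it is negligible by (2.2).

By (2.2) and the concavity of $r$, a clade started from a small $x$ contains a block larger than $\eta'$ before time $K$ with probability at most $C_{\eta',K}\,r(x)$. Hence, if $\langle\beta,r\rangle<\infty$, the concatenation of independent clades started from the blocks of $\beta$ is a continuous process. Call its law $\mathbb P_\beta$. The two observations also show that $\mathbb P_{\beta^n}\to\mathbb P_\beta$ weakly whenever
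$$\beta^n\to\beta\quad\text{and}\quad\lim_{\eta\downarrow0}\sup_n\langle\beta^n,r\mathbf 1_{(0,\eta)}\rangle=0.$$

Let $T$ be a bounded stopping time, and let $T_n\downarrow T$ be its dyadic approximations with $T_n>T$. Lemma 3.1 gives (D2) at $T_n$. By path continuity and Proposition 3.5, $\mathbb P_{\beta_{T_n}}\to\mathbb P_{\beta_T}$ a.s. Passing to the limit with bounded continuous functionals gives (D2) at $T$. General stopping times follow by truncation. ∎

## 4 Classification

Fix a non-trivial branching diffusion. To *split* a clade at a stopping time means to write its future as the concatenation in (D2), on an extension of the probability space.

### 4.1 The skeleton

Fix a small $\varepsilon>0$ and a dyadic mesh $2^{-j}\le\varepsilon$. We decompose a clade started from $x$ recursively.

- The current clade of the root is split whenever one of its other blocks first reaches $\varepsilon$. It is also split at $\zeta$ and at the times $H_\eta+k2^{-j}$, $k\ge0$. Here $H_\eta$ is the root's hitting time, and $\eta$ runs through $x$ and the numbers $1/n\ge\varepsilon$.
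- A piece that starts from a non-root block of size $\varepsilon$ is set aside and called a *child*.
- A piece that starts from a smaller non-root block is split when one of its blocks first reaches $\varepsilon$.

By (D3) there are finitely many splits. The pieces are totally ordered, and at time $\zeta$ we leave a marker in the position of the root. We obtain $Z$ ordered children with starting times $t_1,\dots,t_Z$, each lying to the left or to the right of the root.

A child is *old at* a splitting time $t$ of the root if it does not come from the clade of the root started at $t$. All children are old at $\zeta$. The children that are not old at $t$ have $t_j\ge t$, and together with the root they form an interval of the order.

These data and the trajectory of the root form the *career*. Given the career, the children are independent clades with law $\mathbb P_\varepsilon$. Iterating gives a finite planar Galton–Watson tree, the *$\varepsilon$-skeleton*. Its non-root individuals are exactly the non-root blocks that reach $\varepsilon$, each followed from the first time it does so. The planar order agrees with the order of coexisting blocks.

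### 4.2 First moments

The skeleton is a.s. finite, so $\mathbb E_\varepsilon Z\le1$. Since $t_j>0$, we get $\mathbb E_\varepsilon\sum_je^{-\lambda t_j}<1$ for $\lambda>0$.

Let $T^i_\varepsilon$ be the time at which a non-root block $i$ first reaches $\varepsilon$, and put
$$k_\lambda(x)=s_\lambda(\varepsilon)\,\mathbb E_x\sum_ie^{-\lambda T^i_\varepsilon}.$$
By the previous paragraph, $k_\lambda(\varepsilon)<\infty$. By (D2), $k_\lambda$ is $\lambda$-excessive for $Y$. By regularity it is therefore finite and positive on $E$.

Each block moves as $Y$ after reaching $\varepsilon$. So $k_\lambda$ does not depend on $\varepsilon$, and for $\varphi\ge0$,
$$R_\lambda\varphi(x):=\mathbb E_x\int_0^\infty e^{-\lambda t}\langle\beta_t,\varphi\rangle\,dt=R^0_\lambda\varphi(x)+k_\lambda(x)\,\nu_\lambda(\varphi). \tag{4.1}$$

Fix a continuous $\varphi\ge0$ with compact support in $E$ and $\nu_1(\varphi)=1$. From now on, $\varepsilon$ lies below its support. Put
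$$h=R_1\varphi,\qquad\hat J=\int_0^\infty e^{-t}\langle\beta_t,\varphi\rangle\,dt,\qquad\mathcal M_t=e^{-t}\langle\beta_t,h\rangle+\int_0^te^{-u}\langle\beta_u,\varphi\rangle\,du. \tag{4.2}$$

**Lemma 4.1.** *We have $h(0+)=0$. Moreover, a.s. for all $K$, $\sup_{t\le K}\langle\beta_t,h\mathbf 1_{(0,\eta]}\rangle\to0$ as $\eta\downarrow0$.*

*Proof.* By (D2), $\mathcal M_T=\mathbb E[\hat J\mid\mathcal F_T]$ at every bounded stopping time. The process $\mathcal M$ is predictable, because $\beta$ is continuous. By the section theorem, $\mathcal M$ is indistinguishable from the càdlàg martingale closed by $\hat J$. A predictable càdlàg martingale is continuous, so $t\mapsto\langle\beta_t,h\rangle$ is continuous.

The function $h$ is $1$-excessive, so it is continuous on $E$ and has a limit at $0$. Fatou's lemma as $t\uparrow\zeta$ gives
$$\langle\beta_\zeta,h\rangle\ge h(0+)+\langle\beta_\zeta,h\rangle,$$
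so $h(0+)=0$.

Thus $\langle\beta_t,h\rangle$ is a continuous sum of continuous non-negative functions, one for each trajectory. By Dini's theorem, the series converges uniformly on $[0,K]$. The claim follows. ∎

**Lemma 4.2.** *There are a measure $\kappa\ne0$ satisfying A1 and a number $b\ge0$ such that $\Phi(1)=1$ and $k_\lambda=r_\lambda/\Phi(\lambda)$ for $0<\lambda\le1$. With $m_\lambda=r_\lambda+\Phi(\lambda)s_\lambda$,*
$$\mathbb E_x\sum_{j}e^{-\lambda t_j}=\frac{r_\lambda(x)}{m_\lambda(\varepsilon)},\qquad0\le\lambda\le1. \tag{4.3}$$

*Proof.* Write $k_1=r_1+c_0e_1+c_1s_1$ for some measure $\kappa$. Since $k_1\le h$, Lemma 4.1 gives $c_0=0$. If $E=(0,\infty)$, then
$$c_1s_1(x)\le\mathbb E_x[e^{-H_y}k_1(y)]\le s_1(\varepsilon)\,\mathbb E_x\Big[\sum_ie^{-T^i_\varepsilon};\,H_y<\infty\Big],$$
and the right side tends to $0$ as $y\to\infty$. So $k_1=r_1$.

By (D2), $R_\lambda=R_1+(1-\lambda)R_\lambda R_1$ for $0<\lambda<1$. Insert (4.1), and use $(1-\lambda)\nu_\lambda(R_1^0\varphi)=\nu_\lambda(\varphi)-\nu_1(\varphi)$. This gives
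$$k_\lambda\big(1-(1-\lambda)\nu_\lambda(r_1)\big)=r_1+(1-\lambda)R^0_\lambda r_1=r_\lambda .$$
Here $(1-\lambda)\nu_\lambda(r_1)=\int(e_\lambda-e_1)\,d\kappa$, which must therefore be less than $1$. Letting $\lambda\downarrow0$ shows that $b:=1-\int(1-e_1)\,d\kappa\ge0$. So A1 holds, and the bracket equals $\Phi(\lambda)$.

Decomposing over the children gives
$$k_\lambda(x)=\big(s_\lambda(\varepsilon)+k_\lambda(\varepsilon)\big)\,\mathbb E_x\sum_je^{-\lambda t_j}.$$
This is (4.3) for $\lambda>0$. The case $\lambda=0$ follows by monotone convergence. ∎

Write $m=m_0(\varepsilon)=r(\varepsilon)+b\varepsilon$. Then $m\ge c\varepsilon$. By (2.1), $m_\lambda(\varepsilon)=m+o(\varepsilon)$, and by (4.1), $h(\varepsilon)=m_1(\varepsilon)$.

We next separate the two sides. Let $\mathcal M^L_t$, $t\le\zeta$, be the contribution to $\mathcal M_t$ of the blocks born to the left of the root before $\zeta$. Put $k^L(x)=\mathbb E_x\mathcal M^L_\zeta$, and define $k^R$ likewise.

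After a split at a stopping time $T\le\zeta$, the clades to the left of the root are independent of $\zeta$. Hence
$$\mathbb E[\mathcal M^L_\zeta\mid\mathcal F_T]=\mathcal M^L_T+e^{-T}k^L(Y_T).$$
So $k^L$ and $k^R$ are $1$-excessive, and their sum is $h-R^0_1\varphi=r_1$. Thus $\kappa=\kappa_L+\kappa_R$, where
$$k^L(x)=\mathbb E_x\int e^{-t}dA^L_t,\qquad k^R(x)=\mathbb E_x\int e^{-t}dA^R_t. \tag{4.4}$$

### 4.3 Estimates for one career

Give each child mass $m$, and let $\Delta=mZ$ be the total mass. Let $\Delta^L(t)$ and $\Delta^R(t)$ be the masses of the left and right children that are old at $t\wedge\zeta$.

**Lemma 4.3.** *For small $\varepsilon$,*
$$\mathbb E_\varepsilon[1-e^{-\hat J}]\ge cm,\qquad\mathbb E_\varepsilon[\Delta-m]=-b\varepsilon,\qquad\mathbb E_\varepsilon[(\Delta-m)^2\wedge|\Delta-m|]\le C\varepsilon.$$

*Proof.* Fix $x$. Since $\mathbb E_x\hat J>R_1^0\varphi(x)$, there is $\theta\le1$ with $\mathbb E_x[1-e^{-\theta\hat J}]>\theta R^0_1\varphi(x)$. Decomposing over the children and using (4.3),
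$$\mathbb E_x[1-e^{-\theta\hat J}]\le\theta R^0_1\varphi(x)+\frac{r(x)}{m}\,\mathbb E_\varepsilon[1-e^{-\hat J}].$$
This gives the first claim. The second is (4.3) with $\lambda=0$.

For the third, let $q=\mathbb E_\varepsilon[1-\exp(-\int\langle\beta_t,\varphi\rangle dt)]$, so that $q\ge cm$. We have
$$1-q=\mathbb E_\varepsilon\big[(1-q)^Ze^{-\int\varphi(Y_t)dt}\big].$$
Together with $\mathbb E_\varepsilon Z\le1$, this gives
$$\mathbb E_\varepsilon[(1-q)^Z-1+qZ]\le\mathbb E_\varepsilon\int\varphi(Y_t)\,dt=\varepsilon\int\varphi\,dM.$$

The integrand on the left equals $q\sum_{j<Z}(1-(1-q)^j)$. For $Z\ge1$ this is at least $c\,((\Delta-m)^2\wedge(\Delta-m))$. The event $\{Z=0\}$ contributes
$$m^2\,\mathbb P_\varepsilon(Z=0)=m^2\,\mathbb E_\varepsilon(Z-1)_++b\varepsilon m,$$
which is $O(\varepsilon)$ by the bound just proved. ∎

Fix $a,K>0$. A career has a *$\delta$-burst* if children of total mass more than $a$ start in some subinterval of $[0,K]$ of length $\delta$.

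**Lemma 4.4.** *For all $x$, $a$ and $K$,*
$$\lim_{\delta\downarrow0}\limsup_{\varepsilon\downarrow0}\mathbb P_x(\delta\text{-burst})=0,\qquad\lim_{\delta\downarrow0}\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb P_\varepsilon(\delta\text{-burst})=0.$$

*Proof.* Under $\mathbb P_x$, let $\mathcal B$ be the event that some individual of the skeleton, possibly the root, starts by time $K$ and has a $\delta$-burst. On $\mathcal B$, take the first such individual in depth-first order. Let $t^*\le2K$ be the absolute time at which its burst interval ends.

Given the careers seen so far, the children in the burst are independent clades. Let $\mathcal M^j$ be the value at absolute time $t^*$ of the martingale (4.2) of child $j$. By Jensen's inequality and Lemma 4.3, $\mathbb Ee^{-\mathcal M^j}\le1-cm$. So $\sum_j\mathcal M^j\ge ca/2$ with conditional probability at least $1-e^{-ca/2}$.

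Up to time $t^*$, all blocks in these clades have size at most $\varepsilon+\omega(\delta)$. Here $\omega$ is a common modulus of continuity of all trajectories on $[0,2K]$. When this bound lies below the support of $\varphi$,
$$\sum_j\mathcal M^j\le\langle\beta_{t^*},h\mathbf 1_{(0,\varepsilon+\omega(\delta)]}\rangle.$$
Lemma 4.1 now gives $\lim_\delta\limsup_\varepsilon\mathbb P_x(\mathcal B)=0$, which implies the first claim.

For the second, let $N$ be the number of non-root individuals that start by time $K$. Their careers, taken in depth-first order, are successive terms of an i.i.d. sequence. Increasing $K$ if necessary, choose $\eta$ such that some non-root block reaches $\eta$ by time $K$ with probability $c_0>0$. Then $c_0\le\mathbb P_x(N>n)+n\varepsilon/\eta$ for all $n$. So $\mathbb P_x(N\ge n)\ge c_0/2$ for $n=\lfloor c_0\eta/2\varepsilon\rfloor$.

Decomposing according to the first burst among these individuals gives
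$$\mathbb P_x(\mathcal B)\ge n\,\mathbb P_\varepsilon(\delta\text{-burst})\,\big(c_0/2-\mathbb P_x(\mathcal B)\big).$$
The second claim follows. ∎

**Lemma 4.5.** *Under $\mathbb P_x$, as $\varepsilon\downarrow0$, we have $\Delta^L(t)\to A^L_t$ and $\Delta^R(t)\to A^R_t$ in probability, for dyadic $t$ and for $t=\infty$.*

*Proof.* Apply (4.3) at time $0$ and at a dyadic time $t$. For $0\le\lambda\le1$,
$$m\,\mathbb E_x\sum_{j\text{ old at }t}e^{-\lambda t_j}=\frac m{m_\lambda(\varepsilon)}\,\mathbb E_x\int_0^te^{-\lambda u}dA_u .$$
So the mean measure of the starting times of these children converges weakly to a measure on $[0,t]$. In particular, for each $\delta>0$, the old children with $t_j>t+\delta$ have a mass whose mean tends to $0$.

Take $\delta$ dyadic. Let cell $k$ consist of the children that are old at $(k+1)\delta$ but not at $k\delta$. Apart from a negligible mass, they start in $[k\delta,(k+2)\delta]$. By Lemma 4.4, the largest mass of a cell with $k\delta\le t$ tends to $0$ in probability as $\varepsilon\downarrow0$ and then $\delta\downarrow0$.

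Let $\hat\Delta^L(t)=h(\varepsilon)\sum e^{-t_j}$, summed over the left children that are old at $t\wedge\zeta$. The variable $\hat\Delta^L(\infty)$ is the conditional expectation, given the career, of the contribution of the left pieces to $\hat J$. It is therefore uniformly integrable in $\varepsilon$, with mean $k^L(x)$.

The same formula for the mean applies to the clade of the root started at $k\delta$. By (4.4),
$$\hat\Delta^L(k\delta)-\int_0^{k\delta}e^{-u}dA^L_u,\qquad k\ge0,$$
is a martingale. Its filtration is generated by the root up to time $k\delta$ and all pieces split off by then.

The total variation of this martingale is uniformly integrable, and its largest increment before time $t$ tends to $0$ in probability. So the square root of its quadratic variation up to $t$ tends to $0$ in $L^1$. Davis' inequality now gives $\hat\Delta^L(t)\to\int_0^te^{-u}dA^L_u$.

Since $h(\varepsilon)\sim m$, we can remove the discount cell by cell. This gives the claim for dyadic $t$. Finally, the children that are not old at $t$ have mean mass $\mathbb E_xr(Y_t)$, which tends to $0$ as $t\to\infty$. This settles $t=\infty$. The right side is treated in the same way. ∎

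These proofs are unaffected by additional splitting times of the root. So Lemma 4.5 also applies, with $x=\eta=1/n$, to the part of a $\mathbb P_\varepsilon$-career after $H_\eta$.

Let $\Delta^{<\eta}$ be the mass of the children that are old at $H_\eta\wedge\zeta$.

**Lemma 4.6.** *For all $a>0$, $\lim_{\eta\downarrow0}\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb P_\varepsilon(\Delta^{<\eta}>a)=0$.*

*Proof.* By (4.3),
$$\frac m\varepsilon\,\mathbb E_\varepsilon\sum_j(1-e^{-t_j})=\frac m\varepsilon\Big(\frac{s_1(\varepsilon)}{m_1(\varepsilon)}-\frac{b\varepsilon}m\Big)\longrightarrow1-b.$$
The root reaches $\eta$ with probability $\varepsilon/\eta$. So in the limit, the children that are not old at $H_\eta$ contribute at least $(r(\eta)-r_1(\eta))/\eta$. By (2.1), this tends to $1-b$ as $\eta\downarrow0$.

The contribution of the old children therefore vanishes in the double limit. By Markov's inequality, for each $\delta>0$ we may ignore the old children with $t_j>\delta$. If the remaining ones have mass more than $a/2$, they form a $\delta$-burst. Apply Lemma 4.4. ∎

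### 4.4 Proof of Theorem 1.5

*Step 1: the scaffolding.* List the skeleton under $\mathbb P_x$ in depth-first order, from left to right. The root has index $0$. Extend the list by further independent $\mathbb P_\varepsilon$-careers. Write $f^\varepsilon_k$ for the trajectory of individual $k$, $T_k$ for its absolute starting time, and
$$X^\varepsilon_s=\Delta_0+\sum_{1\le k\le s/\varepsilon}(\Delta_k-m).$$
The skeleton is exhausted when $X^\varepsilon$ hits $0$.

By Lemma 4.3 and the standard theory of triangular arrays [12], the processes $X^\varepsilon$ are tight and each limit is a Lévy process. The negative parts of their increments are bounded in $L^2$. By Fatou's lemma, the mean increment of a limit is therefore $-b'$ for some $b'\in[b,\infty)$.

The law of $f^\varepsilon_k$ is the law of the path after $H_\varepsilon$ under $\nu(\cdot\mid H_\varepsilon<\infty)$, and $\nu(H_\varepsilon<\infty)=1/\varepsilon$. So $\sum_{k\ge1}\delta_{(\varepsilon k,f^\varepsilon_k)}$ converges to a Poisson random measure $\mathbf N$ of intensity $\mathrm{Leb}\otimes\nu$ on each set $\{\sup f\ge\eta\}$.

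Take a joint limit $(X,\mathbf N)$ along a subsequence. It has jointly stationary independent increments. By Lemmas 4.5 and 4.6, the jumps of $X$ are exactly the values $A_\zeta(f_s)$ at the atoms of $\mathbf N$, and $X_0=A_\zeta(f_0)$.

By the Lévy–Itô decomposition, $X$ has the form (1.1), with $b'$ in place of $b$ and some $\sigma\ge0$. Since $X$ has finite mean, Lemma 2.1 gives A2. If $\kappa(E)<\infty$, then $m/\varepsilon\to b+\kappa(E)$. In that case $X_s+(b+\kappa(E))s$ is non-decreasing, and so $\sigma=0$.

Thus $(\kappa_L,\kappa_R,b',\sigma)$ satisfies Assumption A. Define $\Theta$ and $B$ from $(X,\mathbf N)$ as in Section 1.1.

*Step 2: order and ancestors.* By Skorokhod's representation theorem, and along a further subsequence, we may assume that the convergence is almost sure. The hitting times of $0$ converge to $\Theta$, because $X$ passes below $0$ immediately after hitting it.

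Each atom $u<\Theta$, and also $u=0$, corresponds to an index $k=k^\varepsilon(u)$ with $\varepsilon k\to u$ and $f^\varepsilon_k\to f_u$. By Lemmas 4.5 and 4.6, we may also assume that
$$\Delta^L_k(H_\eta+d)\to A^L_{H_\eta+d}(f_u),\qquad\Delta^R_k(H_\eta+d)\to A^R_{H_\eta+d}(f_u), \tag{4.5}$$
for the levels $\eta$ of Section 4.1 that $f_u$ reaches, and for dyadic $d\le\infty$.

The starting times $T_k$ are tight, since they are bounded by hitting times of the original process. So we may assume in addition that $T_{k^\varepsilon(u)}$ converges to some $B'_u$.

For $k<l$, put
$$z^\varepsilon(k,l)=\min_{k\le j<l}X^\varepsilon_{\varepsilon j}-(X^\varepsilon_{\varepsilon k}-\Delta_k).$$
Individual $l$ descends from $k$ if and only if $z^\varepsilon(k,l)>0$. In that case it belongs to the clade of the $(z^\varepsilon(k,l)/m)$-th child of $k$, counted from the right. It lies to the left of $k$ if and only if $z^\varepsilon(k,l)>\Delta^R_k(\infty)$.

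For atoms $u<s$ we have $z^\varepsilon(k^\varepsilon(u),k^\varepsilon(s))\to z(u,s)$. By (1.2), the planar order of the two individuals is eventually the order of their positions.

Now let $u$ be an ancestor of $s$, and suppose $H_\eta(f_u)+d<a_{f_u}(z(u,s))$. By (4.5) and the definition of $a_f$, the child of $k^\varepsilon(u)$ that leads to $k^\varepsilon(s)$ is eventually not old at $H_\eta+d$. So it starts after that age. Summing over finitely many ancestors and taking the supremum gives
$$B'_s\ge B_s. \tag{4.6}$$

*Step 3: birth times.* Fix $\eta$. Sum $\exp(-T_k-H_\eta(f^\varepsilon_k))$ over the non-root individuals of the skeleton that reach $\eta$. This sum equals $\sum_ie^{-T^i_\eta}$, whose law does not depend on $\varepsilon$. Its limit has the same law. By Lemma 4.2,
$$\mathbb E\sum_{0<s<\Theta}e^{-B'_s-H_\eta(f_s)}=\frac{r_1(x)}{s_1(\eta)}.$$
By Lemma 2.2 and compensation,
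$$\mathbb E\sum_{0<s<\Theta}e^{-B_s-H_\eta(f_s)}=\frac{r_1(x)}{(1+b'-b)\,s_1(\eta)}.$$
By (4.6), the first expectation is at most the second. Since $b'\ge b$, this forces $b'=b$ and $B'_s=B_s$ at all atoms.

Thus the blocks that reach $\eta$ converge to those of the skewer process, together with their hitting times, later trajectories and order. Consider the path obtained from $\beta$ by replacing each size $y$ with $(y-\eta)_+$. It is a continuous function of these data, and its law does not depend on $\varepsilon$. So it has the same law as the corresponding path of the skewer process. Letting $\eta\downarrow0$ identifies $\mathbb P_x$.

The measures $\kappa_L,\kappa_R$, the number $b$ and the non-root careers do not depend on $x$. So one subsequence, and hence one $\sigma$, serves for all $x$.

*Step 4: uniqueness of the parameters.* Multiplying a quadruple by a constant multiplies $X$ by that constant and leaves $B$ and $\pi$ unchanged. So we may normalise $\Phi(1)=1$, and must show that the law then determines the quadruple.

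The measure $\ell$ is a function of the path $\beta$. Indeed, $\ell([0,t])$ is the limit in probability of $\varepsilon$ times the number of blocks born by time $t$ that reach $\varepsilon$. By Lemma 2.2, $\mathbb E_x\int e^{-t}\ell(dt)=r_1(x)$. This determines $\kappa$, and hence $b$ and $U$.

On $[0,\zeta)$, the part of $\ell$ that comes from the left of the root is also a function of $\beta$. Its conditional mean given the root is $dA^L*U$. Convolving with $b\mathbf 1_{[0,\infty)}+\bar\Lambda$ recovers $A^L$, and so $\kappa_L$.

Finally, $\Theta=|\ell|$, and
$$\mathbb E_xe^{-q\Theta}=\mathbb E_xe^{-\psi^{-1}(q)A_\zeta},\qquad\text{where }\ \psi(\lambda)=b\lambda+\sigma^2\lambda^2+\nu(e^{-\lambda A_\zeta}-1+\lambda A_\zeta).$$
This determines $\psi$, and hence $\sigma$. ∎

### 4.5 Proofs of the corollaries

*Proof of Corollary 1.6.* Convergence in $d'_H$ implies convergence of configurations, so the first statement follows from Theorem 1.5.

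Conversely, let $g=O(r)$. By (1.3), the spindles of height less than $\eta$ have a total length that tends to $0$ with $\eta$, uniformly on bounded time intervals. The other spindles are finitely many and continuous. So the path is $d'_H$-continuous, and (D2) is the strong Markov property. ∎

*Proof of Corollary 1.7.* Self-similarity of $Y$ means that $M([ax,ay])=a^{\rho-1}M([x,y])$ for all $a$, $x$, $y$. Equivalently, $M(dx)=Cx^{\rho-2}dx$. Absorption at $0$ requires $\rho>0$.

The map $f\mapsto af(a^{-\rho}\cdot)$ sends $\nu$ to $a\nu$ and multiplies local times by $a$. The rescaled skewer process therefore has the parameters
$$a^{-1}\bar\kappa_L(\cdot/a),\qquad a^{-1}\bar\kappa_R(\cdot/a),\qquad b/a,\qquad\sigma/\sqrt a .$$
By Theorem 1.5, the process is self-similar if and only if these are proportional to the original parameters for every $a$.

Proportionality forces $\bar\kappa_L$ and $\bar\kappa_R$ to be multiples of $x^{-\gamma}$ for a common $\gamma>0$, and the factor is $a^{\gamma-1}$. Condition A2 says that $\gamma<1/2$. Given this, A1 says that $\gamma<\rho$. Since $\gamma\notin\{0,1/2\}$, we must have $b=\sigma=0$. Conversely, all these quadruples satisfy Assumption A and the proportionality. ∎
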